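\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{alphtheorem}{Theorem}
\renewcommand{\thealphtheorem}{\Alph{alphtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}

\title[Sections over curves in positive characteristic]{Sections over curves and rational chain connectedness in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14M22 (14G05, 14G17, 14D06)}
\keywords{pseudosections, function fields, rational curves, bend-and-break}

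\begin{document}

\begin{abstract}
We extend the converse theorem of Graber--Harris--Mazur--Starr to positive characteristic: a proper morphism with a section over a very general curve of large degree contains a family of birationally rationally chain connected varieties dominating the base. In characteristic $p$, this family can be chosen separable over the base if the relative dimension is at most $p-2$, and this bound is sharp. The proof compares sections over two curves through many common points, using a dimension bound obtained from bend-and-break.
\end{abstract}

\maketitle

\section{Introduction}
Throughout, $k$ is an uncountable algebraically closed field, and varieties are integral, separated and of finite type over $k$. In characteristic zero, Graber, Harris and Starr proved that a proper morphism onto a smooth curve with rationally connected general fibre has a section \cite{GHS}. De Jong and Starr obtained the same conclusion in every characteristic for flat morphisms whose geometric generic fibre is normal and separably rationally connected \cite{dJS}. We study the converse problem: what can be said about a morphism which has a section over every curve in its base?

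\begin{definition}\label{def:pseudo}
Let $Z\to B$ be a proper surjective morphism of varieties. A \emph{model} of $Z$ is a variety which is proper over $B$ and birational to $Z$ over $B$. We call $Z$ \emph{birationally chain connected over $B$} if the geometric generic fibre of every model of $Z$ is irreducible and rationally chain connected. A \emph{pseudosection} of a proper morphism $X\to B$ is a closed subvariety of $X$ which dominates $B$ and is birationally chain connected over $B$.
\end{definition}

One has to allow all models here in order to exclude, for instance, cones over elliptic curves. In characteristic zero, resolution of singularities shows that the condition amounts to rational connectedness of the general fibre. The definition then agrees with the one in \cite{GHMS}, where the converse problem was solved as follows.

\begin{theorem}[Graber--Harris--Mazur--Starr]\label{thm:ghms}
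Assume that $k$ has characteristic zero. For every variety $B$ and integer $d$, there is a bounded family of curves in $B$ such that a proper morphism $X\to B$ of relative dimension at most $d$ has a section over a very general member of the family if and only if it has a pseudosection.
\end{theorem}

To our knowledge, it has remained open whether sections over curves force a pseudosection in positive characteristic. (For abelian schemes, and for schemes finite over them, see the more precise restriction theorems of Graber--Starr \cite{GS} and Qu \cite{Qu}.) The proof of Theorem \ref{thm:ghms} passes to the base of the maximal rationally connected fibration and uses that this base is not uniruled. That fact is a consequence of \cite{GHS}, and \cite{dJS} does not supply it in characteristic $p$, as the fibres need not be separably rationally connected.

Our main result settles the problem in all characteristics. To state it, let $B\subset \mathbb{A}^m$ be a smooth closed subvariety of dimension $n\geq 2$, and let $V_e$ be the space of polynomials of degree at most $e$ on $\mathbb{A}^m$. For $F=(F_1,\dots,F_{n-1})\in V_e^{n-1}$, let $C_F\subset B$ be the zero scheme of $F$.

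\begin{alphtheorem}\label{thm:main}
For every $d\geq 0$, there is an integer $e=e(B,d)$ with the following property. Let $X\to B$ be a proper morphism whose generic fibre has dimension at most $d$. If $X\to B$ has a section over $C_F$ for a very general $F\in V_e^{n-1}$, then it has a pseudosection $Z$ such that $k(B)$ is algebraically closed in $k(Z)$.
\end{alphtheorem}

As pseudosections only depend on the generic fibre, the theorem applies to any base after passing to a smooth affine open subset. In particular, a proper morphism with a section over every curve has a pseudosection.

\begin{corollary}\label{cor:main}
Let $X\to B$ be proper with generic fibre of dimension at most $d$, and let $F\in V_e^{n-1}$ be very general, where $e=e(B,d)$.
\begin{enumerate}
\item If the geometric generic fibre contains no rational curves, then $X\to B$ has a section over $C_F$ if and only if it has a rational section.
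\item If $X\to B$ has a point over the perfect closure of $k(C_F)$, then it has a pseudosection.
\end{enumerate}
\end{corollary}

The second statement complements Shen's theorem that families of normal freely rationally connected varieties over curves acquire sections after a Frobenius twist \cite{Shen}.

Definition \ref{def:pseudo} allows the geometric generic fibre of a pseudosection to be nonreduced. Our second result determines the relative dimensions in which this can always be avoided.

\begin{alphtheorem}\label{thm:sep}
Assume that $k$ has characteristic $p>0$.
\begin{enumerate}
\item If $d\leq p-2$, then the pseudosection in Theorem \ref{thm:main} can be chosen such that $k(Z)/k(B)$ is separable.
\item There is a projective morphism $X\to\mathbb{A}^2$ of relative dimension $p-1$ which has a section over every smooth curve mapping to $\mathbb{A}^2$, although no subvariety of $X$ dominates $\mathbb{A}^2$ separably.
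\end{enumerate}
\end{alphtheorem}

In characteristic $p$, our results give a necessary condition for the existence of sections over curves; we do not claim that it is sufficient. Nor do we address the stronger question whether \emph{every} section over a very general curve lies in a pseudosection \cite[Question~7.1]{GHMS}.

\subsection{Outline of paper}
Three ingredients are taken from \cite[Sections~2 and~3]{GHMS}: induction on the relative dimension, specialization of sections to nodal curves, and the use of Mori's bend-and-break to bound families of sections. The inductive step replaces a variety $Z$ which has sections over curves, but is not birationally chain connected over $B$, by a smaller one. It has three parts.
\begin{enumerate}
\item A model of $Z$ has a nontrivial quotient $R$ by chains of rational curves. The fibres of $R\to B$ may be uniruled. Nevertheless, the sections of $R$ over a curve which \emph{lift to this model} and meet a very general point depend on boundedly many parameters (Section \ref{sec:dim}).
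\item We specialize to two independent curves through many common points. The induced sections of $R$ agree at most of these points, so that their common values depend on few parameters. It follows that one of the sections lies in a proper subvariety defined over a field of bounded transcendence degree (Section \ref{sec:two}).
\item The curve need not be generic over this field. A second specialization repairs this (Lemma \ref{lem:constants}).
\end{enumerate}
Theorem \ref{thm:main} is deduced in Section \ref{sec:proof}. Its proof uses neither \cite{GHS} nor resolution of singularities beyond surfaces. Theorem \ref{thm:sep} is proven in Section \ref{sec:sep} by counting derivatives along a generic curve.

\section{Generic complete intersection curves}\label{sec:generic}
A \emph{small field} is a countable algebraically closed subfield of $k$ over which $B\subset\mathbb{A}^m$ is defined. Let $W$ be a variety defined over a small field $k_0$. The \emph{locus} of $w\in W(k)$ over $k_0$ is the smallest closed subset defined over $k_0$ which contains $w$. It is irreducible, and its dimension is the transcendence degree $\td(w/k_0)$ of $k_0(w)$ over $k_0$. We say that $w$ is \emph{generic over $k_0$} if its locus is $W$. Generic points form the complement of countably many proper closed subsets, and $\Aut(k/k_0)$ permutes them transitively. In Theorem \ref{thm:main}, ``very general'' can be taken to mean generic over a small field of definition of $X\to B$.

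\subsection{Bertini properties}
We use Bertini's theorem in the following form, valid in every characteristic \cite[Th\'eor\`eme~6.3]{Jou}. Let $W\to\mathbb{A}^M$ be an unramified morphism from a smooth variety of dimension at least two. Then the preimage of a general hyperplane is smooth and irreducible. Applied repeatedly to a Veronese embedding, it shows that $C_F$ is a smooth irreducible curve for generic $F$.

Fix coordinates $x_1,\dots,x_n$ of $\mathbb{A}^m$ whose differentials form a basis of $\Omega_{k(B)/k}$.

\begin{lemma}\label{lem:bertini}
Let $e\geq 1$, and let $F\in V_e^{n-1}$ be generic over a small field $k_0$.
\begin{enumerate}
\item Restriction defines an embedding $k_0(B)\subset k(C_F)$, and $dx_1\neq 0$ on $C_F$.
\item Let $D=d/dx_1$ on $k(C_F)$. Let $\nu\leq e$, with $\nu<p$ if $k$ has characteristic $p>0$. Then the functions $D^jx_i$, for $2\leq i\leq n$ and $1\leq j\leq\nu$, are algebraically independent over $k_0(B)$.
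\item The field $k_0(B)$ is algebraically closed in $k(C_F)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The variety $I=\{(G,b)\in V_e^{n-1}\times B : G(b)=0\}$ is a vector bundle over $B$, and $C_F$ is a geometric generic fibre of $I\to V_e^{n-1}$. Thus $k_0(B)\subset k_0(I)\subset k(C_F)$. Let $I^\circ\subset I$ be the open set where $dx_1,dG_1,\dots,dG_{n-1}$ are independent at $b$. The $D^jx_i$ are regular functions on $I^\circ$.

Suppose that $dx_1,\dots,dx_n$ are independent at $b$. Take $G_{i-1}=x_i-g_i(x_1)$, where $\deg g_i\leq\nu$ and $g_i(x_1(b))=x_i(b)$. Then $(G,b)\in I^\circ$, and the value of $D^jx_i$ at this point is $g_i^{(j)}(x_1(b))$. These values can be prescribed freely, since $\nu!$ is invertible. Hence $I^\circ$ is nonempty and dominates $B\times\mathbb{A}^{(n-1)\nu}$. This proves (1) and (2).

An element of $k(C_F)$ which is separable algebraic over $k_0(B)$ defines a connected finite \'etale cover of a dense open subset of $B$, with a rational section over $C_F$. By Bertini's theorem, the preimage of $C_F$ is irreducible, so the cover has degree one. In characteristic $p$, suppose that $f\in k_0(B)$ is not a $p$-th power. Then $df=\sum f_i\,dx_i\neq0$, so $Df=f_1+\sum_{i\geq2}f_iDx_i\neq 0$ by (2). Thus $f$ is not a $p$-th power in $k(C_F)$. These two facts give (3).
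\end{proof}

\begin{definition}
A proper $B$-scheme $Z$ is \emph{$e$-soluble} if it has a section over $C_F$, where $F\in V_e^{n-1}$ is generic over a small field of definition of $Z\to B$.
\end{definition}

As generic points are conjugate, this depends neither on $F$ nor on the small field.

\subsection{Specializing sections}
For a proper $B$-scheme $Z$ and $z,z'\in Z(k)$, we write $z\sim z'$ if $z$ and $z'$ lie in the same fibre over $B$ and are equal or joined by a chain of rational curves in that fibre. The next lemma is a version of the specialization of stable sections in \cite[Section~2]{GHMS}.

\begin{lemma}\label{lem:special}
Let $Z\to B$ be proper and defined over a small field $k_1$. Let $F\in V_e^{n-1}$ be such that $C_F$ is a smooth irreducible curve over which $Z$ has a section. Let $G$ lie in the locus of $F$ over $k_1$. Let $C_1,C_2\subset C_G$ be smooth irreducible closed curves such that the scheme $C_G$ agrees with $C_i$ near the generic point of $C_i$. Then there are sections $s_i\colon C_i\to Z$. If $C_1\neq C_2$, they can be chosen such that $s_1(b)\sim s_2(b)$ for every $b\in C_1\cap C_2$ which is a node of $C_G$.
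\end{lemma}
\begin{proof}
We may assume that $G\neq F$. Choose an irreducible curve through $F$ and $G$ in the locus of $F$. Let $T$ be its normalization, and let $t_0\in T$ lie over $G$. We obtain a family $\mathcal{C}\subset B\times T$ with fibre $C_G$ over $t_0$. Its generic fibre is the base change of $C_F$ along an embedding $k_1(F)\to k(T)$. By the Nullstellensatz, some section over $C_F$ is defined over $\overline{k_1(F)}$. After replacing $T$ by a finite cover, which may be inseparable, we thus have a section of $Z$ over the generic fibre of $\mathcal{C}$.

Since $\mathcal{C}$ is cut out by $n-1$ equations, it is flat over $T$ wherever $C_G$ has dimension one. In particular, it is smooth at the generic point of $C_i\times\{t_0\}$. By properness, the section extends over this point and induces a section $s_i$ over $C_i$.

At a node $b$, the completed local ring of $\mathcal{C}$ is $k[[u,v,\tau]]/(uv-\tau^a)$ for some $a\geq1$. Resolve this singularity, and then resolve the indeterminacy of the map to $Z$ by blowing up points. The fibre over $(b,t_0)$ is a point or a connected union of rational curves. It meets the strict transforms of $C_1$ and $C_2$, and it maps to $Z_b$. Hence $s_1(b)\sim s_2(b)$.
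\end{proof}

We will meet subvarieties whose field of definition depends on the curve. If the dependence is bounded, it can be removed by lowering the degree.

\begin{lemma}[Removing constants]\label{lem:constants}
Let $k_0\subset k_1$ be small fields with $\td(k_1/k_0)\leq c$, and let $Z\to B$ be proper and defined over $k_1$. Let $e\geq 1$ and $a\geq e+c$. If $Z$ has a section over $C_F$, where $F\in V_a^{n-1}$ is generic over $k_0$, then $Z$ is $e$-soluble.
\end{lemma}
\begin{proof}
Multiply $F$ by a scalar which is transcendental over $k_1(F)$. This does not change $C_F$, and the locus $P$ of $F$ over $k_1$ is now a cone of codimension at most $c$. Let $H\in V_e^{n-1}$ be generic over $k_1$, and consider the injective linear map
\[
\mu\colon V_c^{n-1}\to V_a^{n-1},\qquad (U_i)_i\mapsto(H_iU_i)_i.
\]
The set $\mu^{-1}(P)$ contains $0$, so it has a component of codimension at most $c$. On the other hand, the vanishing of $U_i$ on $C_H$ imposes at least $c+1$ linear conditions, as $1,x_1,\dots,x_1^c$ are linearly independent on $C_H$. Thus there is a $U\in\mu^{-1}(P)$ such that no $U_i$ vanishes identically on $C_H$. The scheme $C_{\mu(U)}$ agrees with $C_H$ near the generic point of $C_H$. We conclude by Lemma \ref{lem:special} with $C_1=C_2=C_H$.
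\end{proof}

Taking $c=0$, we see that an $a$-soluble scheme is $e$-soluble for all $1\leq e\leq a$.

\section{The dimension of families of sections}\label{sec:dim}
In this section we construct a quotient by chains of rational curves and bound the number of parameters of its liftable sections. The input is the existence of the maximal rationally chain connected fibration, which holds in every characteristic \cite[Section~IV.5, Theorem~5.2]{Kol}.

\begin{theorem}[Campana, Koll\'ar--Miyaoka--Mori]\label{thm:mrcc}
Let $Y$ be a normal projective variety over $k$. There are a dense open subset $Y^\circ\subset Y$ and a proper surjective morphism $Y^\circ\to Q$ with rationally chain connected fibres, such that every rational curve in $Y$ which meets a very general fibre is contained in it.
\end{theorem}

In particular, the set of points joined to a very general point of $Y$ by chains of rational curves is closed. This is the only consequence that we need.

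\subsection{Saturated quotients}
\begin{definition}
Let $\varphi\colon Z\to R$ be a surjective $B$-morphism of varieties which are projective and surjective over $B$, all defined over a small field $k_0$. We call $\varphi$ \emph{saturated} if, for every $r\in R(k)$ which is generic over $k_0$, the fibre $\varphi^{-1}(r)$ is a union of classes for $\sim$.
\end{definition}

This property persists when $k_0$ is enlarged.

\begin{lemma}\label{lem:quotient}
Let $Z\to B$ be a proper surjective morphism of varieties with geometrically irreducible generic fibre. If $Z$ is not birationally chain connected over $B$, then there are a birational morphism $\Gamma\to Z$ and a saturated morphism $\varphi\colon\Gamma\to R$ with $\dim R>n$.
\end{lemma}
\begin{proof}
Rational chain connectedness passes to images. By Chow's lemma and normalization, we may therefore assume that $Z$ is normal and projective over $B$, and that its geometric generic fibre is not rationally chain connected. Fix a small field of definition $k_0$ and a point $z\in Z(k)$ which is generic over $k_0$. Let $b\in B$ be its image, and put $K=k_0(b)$. The fields $k$ and $\overline{k(B)}$ are isomorphic over $K\cong k_0(B)$, so $Z_b$ is irreducible and not rationally chain connected.

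We first show that the class $[z]$ of $z$ for $\sim$ is closed. The fibre of $Z$ over the separable closure of $K$ is normal and irreducible, and the normalization of a normal scheme in a purely inseparable extension is a universal homeomorphism. It follows that the normalization $Y$ of $(Z_b)_{\mathrm{red}}$ maps to $Z_b$ by a universal homeomorphism. Such a map identifies the rational curves on both sides. By Theorem \ref{thm:mrcc}, the class of a very general point of $Z_b$ is closed. Such a point is conjugate to $z$, so $[z]$ is a proper closed subset of $Z_b$.

Let $E\subset k$ be the smallest field containing $K$ over which the reduced subscheme $[z]$ is defined. It is finitely generated over $K$, and an element of $\Aut(k/K)$ preserves $[z]$ if and only if it fixes $E$ pointwise. As $\Aut(k/k_0(z))$ preserves $[z]$, the field $E$ lies in the perfect closure of $k_0(z)$. Thus $E$ is purely inseparable over $E'=E\cap k_0(z)$. Choose a variety $R$ over $k_0$, projective over $B$, with function field $E'$. Let $\varphi\colon Z\dashrightarrow R$ be the induced map. An automorphism fixes $E'$ if and only if it fixes $E$. Since generic points are conjugate, we obtain
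\begin{equation}\label{eq:classes}
\varphi(z_1)=\varphi(z_2)\iff z_1\sim z_2\qquad\text{for $z_1,z_2$ generic over $k_0$.}
\end{equation}

Let $\Gamma\subset Z\times_BR$ be the closure of the graph, and write $\varphi$ also for its projection to $R$. Put $r=\varphi(z)$. The points of $\Gamma$ which are generic over $k_0$ are dense in the geometric generic fibre $\Gamma_r$. By \eqref{eq:classes} and the closedness of $[z]$, the projection to $Z$ embeds $\Gamma_r$ in $[z]$. Hence $\dim\Gamma_r<\dim Z_b$, that is, $\dim R>n$.

Finally, let $A\subset\Gamma_b$ be a rational curve meeting $\Gamma_r$, and suppose that $\varphi(A)$ is a curve. This curve contains $r$, so it meets each of the countably many proper closed subsets of $R$ defined over $k_0$ in a finite set. It therefore contains another generic point $r'=\varphi(z')$, with $z'$ generic over $k_0$. The image of $A$ in $Z$ meets both $[z]$ and $[z']$. Then $z\sim z'$, contradicting \eqref{eq:classes}. Thus $A\subset\Gamma_r$, and $\varphi$ is saturated.
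\end{proof}

\subsection{Bend-and-break}
The following lemma adapts the dimension bound of \cite[Section~3]{GHMS}. We fix the value of a section in $R$, but break the section in $Z$.

\begin{lemma}\label{lem:bb}
Let $\varphi\colon Z\to R$ be saturated and defined over $k_0$, and put $\rho=\dim R-n$. Let $F\in V_a^{n-1}$ be generic over $k_0$, where $a\geq1$, and put $L=\overline{k_0(F)}$. Let $s\colon C_F\to Z$ be a section. Assume that the image of $\sigma=\varphi\circ s$ lies in no proper closed subset of $R$ defined over $k_0$. Then $\sigma$ is defined over a small field $M\supset L$ with $\td(M/L)\leq\rho$.
\end{lemma}
\begin{proof}
Write $C=C_F$, and let $M$ be the smallest algebraically closed field containing $L$ over which $\sigma$ is defined. Choose $b\in C(k)$ generic over $M$. Then $r=\sigma(b)$ is generic in $R$ over $k_0$. We claim that $\sigma$ is defined over $L'=\overline{L(r)}$. This suffices, since then $M(b)\subset L'$ and
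\[
\td(M/L)+1=\td(M(b)/L)\leq\td(b/L)+\td(r/k_0(b))=1+\rho.
\]

To prove the claim, choose a finitely generated $L'$-algebra $A\subset k$ over which $s$ is defined. With $S=\Spec A$, we obtain a family of sections $g\colon S\times C\to Z$. The morphism $u\mapsto\varphi(g(u,b))$ sends the generic point of $S$ to the $L'$-point $r$, so it is constant. It is enough to show that $\varphi\circ g$ is independent of $u\in S$, and this can be checked on the irreducible curves in $S_k$.

Let $T$ be the smooth projective model of such a curve. Resolve $g\colon T\times C\dashrightarrow Z$ by a sequence of point blow-ups $\mathcal{T}\to T\times C$. The morphism $\mathcal{T}\to C$ is proper with connected fibres. Its fibre over $b$ maps to $Z_b$, and consists of the strict transform of $T\times\{b\}$ together with trees of rational curves. The strict transform maps to $\varphi^{-1}(r)$. Since $\varphi$ is saturated, so does the whole fibre. By properness, $\varphi\circ g$ sends the fibres over a neighbourhood of $b$ into an affine neighbourhood of $r$, and hence contracts them. Thus $\varphi\circ g$ is constant along $T$.
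\end{proof}

\section{Two curves through many points}\label{sec:two}
We now prove the inductive step.

\begin{proposition}\label{prop:step}
For all $d,e\geq1$, there is an integer $e'\geq e$, depending only on $B$, $d$ and $e$, with the following property. Let $Z\to B$ be a proper surjective morphism of varieties whose generic fibre is geometrically irreducible of dimension at most $d$. If $Z$ is $e'$-soluble and not birationally chain connected over $B$, then some proper closed subset of $Z$ is $e$-soluble.
\end{proposition}
\begin{proof}
Put
\[
N=(n+3)d+1,\qquad c=(n+d)N,\qquad a=e+c.
\]

\emph{Step 1: The curves.} For a tuple $b=(b_1,\dots,b_N)$ of distinct points of $B$, let $V_a(b)\subset V_a$ be the subspace of polynomials vanishing at all $b_j$. Since $a\geq N$, products of linear polynomials show that $V_a(b)$ has codimension $N$ and surjects onto the cotangent space of $B$ at each $b_j$. The triples $(b,F^1,F^2)$ with $F^i\in V_a(b)^{n-1}$ therefore form a vector bundle over an open subset of $B^N$. Choose such a triple generic over a small field $k_0$, and put $C_i=C_{F^i}$ and $L_i=\overline{k_0(F^i)}$.

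This bundle dominates $V_a^{n-1}$ under both projections, so each $F^i$ is generic over $k_0$. With $w=(n-1)(\dim V_a-N)$, a dimension count gives
\begin{equation}\label{eq:count}
\td(b/L_i)=N,\qquad \td(F^i/k_0(b))=w,\qquad\td(F^1,F^2/k_0(b))=2w.
\end{equation}
The smooth curves $C_1$ and $C_2$ have distinct tangent lines at each $b_j$, because $F^2$ is generic in $V_a(b)^{n-1}$ over $k_0(b,F^1)$. Thus each $b_j$ is a node of $C_1\cup C_2$.

Choose $e'\geq a$ such that the ideal of $C_1\cup C_2$ is generated in degree at most $e'$. All generic triples are conjugate over the smallest small field, so $e'$ can be chosen independently of $k_0$ and of the triple. Near a node, the ideal of $C_1\cup C_2$ in $B$ has $n-1$ generators. Taking general linear combinations of global generators, we find $G\in V_{e'}^{n-1}$ such that $C_G$ contains $C_1\cup C_2$ and agrees with it near every $b_j$.

\emph{Step 2: The sections.} Let $\Gamma\to Z$ and $\varphi\colon\Gamma\to R$ be as in Lemma \ref{lem:quotient}. Choose $k_0$ such that these data are defined over $k_0$ and $\varphi$ is saturated. Put $\rho=\dim R-n$, so that $1\leq\rho\leq d$.

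A section of $Z$ over a generic curve of degree $e'$ either lies in the closed subset over which $\Gamma\to Z$ is not an isomorphism, or lifts to $\Gamma$. In the first case we are done. Moreover, proper closed subsets of $\Gamma$ map to proper closed subsets of $Z$. We may thus assume that $Z=\Gamma$.

By Lemma \ref{lem:special}, there are sections $s_i\colon C_i\to Z$ with $s_1(b_j)\sim s_2(b_j)$ for all $j$. Put $\sigma_i=\varphi\circ s_i$. If some $\sigma_i(C_i)$ lies in a proper closed subset of $R$ defined over $k_0$, then the preimage of that subset is $a$-soluble, and we are done again. Otherwise, Lemma \ref{lem:bb} shows that each $\sigma_i$ is defined over a small field $M_i\supset L_i$ with $\td(M_i/L_i)\leq\rho$.

\emph{Step 3: The common values.} By \eqref{eq:count}, we have $\td(b/M_1)\geq N-\rho$. After renumbering, we may assume that
\begin{equation}\label{eq:generic}
\text{$b_j$ is generic in $C_1$ over $\overline{M_1(b_1,\dots,b_{j-1})}$ for $j\leq N-\rho$.}
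\end{equation}
For these $j$, the point $r_j=\sigma_1(b_j)$ is generic in $R$ over $k_0$. As $\varphi$ is saturated and $s_1(b_j)\sim s_2(b_j)$, we also have $r_j=\sigma_2(b_j)$. Consequently, the tuple $r=(r_1,\dots,r_{N-\rho})$ is defined over both $M_1(b)$ and $M_2(b)$.

Put $K=k_0(b)$ and $t=\td(r/K)$. Since $\td(M_i(b)/K)\leq w+\rho$, we have $\td(F^i/K(r))\leq w+\rho-t$ for $i=1,2$. By \eqref{eq:count},
\[
2w=\td(F^1,F^2/K)\leq t+2(w+\rho-t).
\]
Hence $t\leq2\rho$. As $N>(n+3)\rho$, it follows that
\[
\td(r/k_0)\leq nN+2\rho<(n+1)(N-\rho).
\]

\emph{Step 4: The smaller subset.} By the last inequality, there is a $j\leq N-\rho$ such that $\td(r_j/k_1)\leq n$, where $k_1=\overline{k_0(r_1,\dots,r_{j-1})}$. Let $\Sigma\subset R$ be the locus of $r_j$ over $k_1$. Then $\dim\Sigma\leq n<\dim R$.

The closed subset $\sigma_1^{-1}(\Sigma)$ of $C_1$ contains $b_j$ and is defined over $\overline{M_1(b_1,\dots,b_{j-1})}$. By \eqref{eq:generic}, it equals $C_1$. Thus $s_1$ is a section of the proper closed subset $\varphi^{-1}(\Sigma)$ of $Z$. This subset is defined over $k_1$, and $\td(k_1/k_0)\leq N\dim R\leq c$. By Lemma \ref{lem:constants}, it is $e$-soluble.
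\end{proof}

\section{Induction on the dimension and the proof of Theorem \ref{thm:main}}\label{sec:proof}
We prove a slightly stronger statement, which will also be used for Theorem \ref{thm:sep}.

\begin{theorem}\label{thm:strong}
For every $d\geq0$, there is an integer $e=e(B,d)$ such that every $e$-soluble proper $B$-scheme $X$ with generic fibre of dimension at most $d$ has a pseudosection $Z$ with the following property. For some small field of definition $k_0$ of $Z$, some $a\geq d+1$ and some $F\in V_a^{n-1}$ generic over $k_0$, there is a $k_0(B)$-embedding $k_0(Z)\subset k(C_F)$.
\end{theorem}
\begin{proof}
Put $e_0=d+1$. For $1\leq i\leq d$, let $e_i$ be the integer $e'$ which Proposition \ref{prop:step} attaches to $d$ and $e_{i-1}$. We show by induction on $i$ that the conclusion holds for every $e_i$-soluble $X$ whose generic fibre has dimension at most $i$. The theorem then holds with $e=e_d$.

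Let $k_0$ be a small field of definition of $X\to B$, and let $s$ be a section over $C_F$, where $F\in V_{e_i}^{n-1}$ is generic over $k_0$. Let $Z\subset X$ be the smallest closed subset defined over $k_0$ which contains $s(C_F)$. Then $Z$ is an $e_i$-soluble variety dominating $B$, and $s$ induces an embedding $k_0(Z)\subset k(C_F)$. By Lemma \ref{lem:bertini}.(3), the field $k_0(B)$ is algebraically closed in $k_0(Z)$. In particular, the generic fibre of $Z$ is geometrically irreducible.

If $Z$ is a pseudosection, we are done. This is the case when $i=0$, as $Z\to B$ is then birational. Otherwise, Proposition \ref{prop:step} gives an $e_{i-1}$-soluble proper closed subset of $Z$. Its generic fibre has dimension at most $i-1$, so the induction hypothesis applies to it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $Z$ be as in Theorem \ref{thm:strong}. By Lemma \ref{lem:bertini}.(3), the field $k_0(B)$ is algebraically closed in $k_0(Z)$. This property is preserved by the separable base change $k(B)/k_0(B)$.
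\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
For (1), a rational section may be specialized to one defined over a small field of definition of $X\to B$, and then restricts to $C_F$. Conversely, let $Z$ be given by Theorem \ref{thm:main}. Its geometric generic fibre is rationally chain connected and contains no rational curves, so it has dimension zero. As $k(B)$ is algebraically closed in $k(Z)$, the morphism $Z\to B$ is birational.

For (2), we may assume that $k$ has characteristic $p>0$. For a power $q$ of $p$ and a $B$-scheme $Y$, let $Y^{(q)}$ be the pullback of $Y$ along the $q$-th power Frobenius of $B$. The hypothesis says that $X^{(q)}$ is $e$-soluble for some $q$. The relative Frobenius $X\to X^{(q)}$ is a universal homeomorphism, so the resulting pseudosection is $(Z^{(q)})_{\mathrm{red}}$ for some subvariety $Z\subset X$. If $Y$ is a model of $Z$, then $(Y^{(q)})_{\mathrm{red}}$ is a model of $(Z^{(q)})_{\mathrm{red}}$. Irreducibility and rational chain connectedness are invariant under the universal homeomorphism $Y\to Y^{(q)}$. Thus $Z$ is a pseudosection.
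\end{proof}

\section{Separability of pseudosections}\label{sec:sep}
In this section, $k$ has characteristic $p>0$. Let $K\subset E$ be finitely generated extensions of a perfect field. We use two standard facts \cite[Section~26]{Mat}. First, $E/K$ is separable if and only if $\Omega_K\otimes_KE\to\Omega_E$ is injective. Second, elements of $E$ have linearly independent differentials if and only if they are $p$-independent.

\begin{lemma}\label{lem:sep}
Let $d\leq p-2$ and $a\geq d+1$, and let $F\in V_a^{n-1}$ be generic over a small field $k_0$. Then every finitely generated extension $E\subset k(C_F)$ of $k_0(B)$ with $\td(E/k_0(B))\leq d$ is separable.
\end{lemma}
\begin{proof}
Suppose not. Then $dx_1,\dots,dx_n$ are linearly dependent in $\Omega_E$, whereas $dx_1\neq0$ by Lemma \ref{lem:bertini}.(1). After renumbering $x_2,\dots,x_n$, there is an $\ell\geq1$ such that $dx_1,\dots,dx_\ell$ are independent and $dx_{\ell+1}$ lies in their span. Thus
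\[
x_{\ell+1}=Q(x_1,\dots,x_\ell)
\]
for a polynomial $Q$ with coefficients in $E^p$. The derivation $D=d/dx_1$ of $k(C_F)$ kills these coefficients. Put $\nu=d+1<p$. By the chain rule, $Dx_{\ell+1},\dots,D^\nu x_{\ell+1}$ lie in the field
\[
E'=E\bigl(D^jx_i : 2\leq i\leq\ell,\ 1\leq j\leq\nu\bigr).
\]
By Lemma \ref{lem:bertini}.(2), we obtain
\[
\ell\nu\leq\td(E'/k_0(B))\leq d+(\ell-1)\nu.
\]
Hence $\nu\leq d$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sep}]
Statement (1) follows from Theorem \ref{thm:strong} and Lemma \ref{lem:sep}, as separability is preserved by base change.

For (2), let $x,y$ be coordinates on $\mathbb{A}^2$, and let $X\subset\mathbb{P}^p\times\mathbb{A}^2$ be given by
\[
u_0^p+xu_1^p+\dots+x^{p-1}u_{p-1}^p+yu_p^p=0.
\]
All fibres over $\mathbb{A}^2$ have dimension $p-1$. A morphism $\Spec E\to\mathbb{A}^2$, with $E$ a field, lifts to $X$ if and only if the $p+1$ elements $1,x,\dots,x^{p-1},y$ of $E$ are linearly dependent over $E^p$.

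If $E$ is the function field of a smooth curve, then $[E:E^p]=p$, so these elements are dependent. By properness, $X$ has a section over the curve. If $E$ is a finitely generated separable extension of $k(x,y)$, then $x$ and $y$ are $p$-independent in $E$, so these elements are independent. Therefore no subvariety of $X$ dominates $\mathbb{A}^2$ separably.
\end{proof}

\begin{remark}
The geometric generic fibre in this example is a hyperplane with multiplicity $p$, and the existence of sections over curves is also an instance of Tsen's theorem. The example shows that the sufficient condition of de Jong--Starr is not necessary, even if one only asks that it hold for a model of some subvariety of $X$.
\end{remark}

\end{document}
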